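# The impact of the whole static geopotential on the Lense-Thirring test with LAGEOS, LARES 2 and LAGEOS II

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the secular error that the whole static geopotential, zonal and non-zonal, induces in a node-only measurement of the Lense-Thirring effect with existing satellites. At second order the non-zonal harmonics of the rotating Earth cause a secular precession that supplementary orbits do not cancel, and we derive it in closed form. The $J_{22}^2$ term alone is $-6.7$ mas yr$^{-1}$ on both LAGEOS and LARES 2, or $-22\%$ of their relativistic rate. If the Stokes coefficients are known to $10^{-11}$, the error of a LAGEOS-LARES 2-LAGEOS II combination, summed over all degrees and orders, is at most $0.0073\%$. With the same errors, the low even zonals alone give $13\%$ for LAGEOS-LAGEOS II and $0.012\%$ for the $J_2$-free LAGEOS-LARES 2 combination. The LARES 2 error budget allots $0.1\%$ to the even zonals.

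## 1 Introduction

The Lense-Thirring effect [1] advances the node $\Omega$ of an Earth satellite by $2GS/[c_0^2a^3(1-e^2)^{3/2}]$, where $S$ is the Earth's angular momentum and $c_0$ the speed of light. For LAGEOS this is 30.67 mas yr$^{-1}$. The Newtonian precessions are far larger. The usual remedy, due to Ciufolini [2], is to combine the residuals of several satellites so that the first even zonal harmonics $J_\ell$ drop out.

With the model EIGEN-CG03C, Iorio [3] bounded the remaining even zonal error by 3.9% for two nodes and by 1.0% for four. The most accurate test to date uses LAGEOS and LARES 2 and reports a total uncertainty of about 0.2% [4]. The itemized budget of that mission [5] assigns about 0.1% to the even zonals, and another 0.1% to tides and periodic non-zonal effects.

The analytic assessments [3, 5] rest on first-order theory, in which the non-zonal harmonics have no secular effect on the node (see Sect. 3.2 of [5]). It is known in satellite theory that they can have long-term effects at second order [6]. We have not found these effects bounded for the Lense-Thirring test. They matter for a specific reason: supplementary orbits cancel the zonals by a mirror symmetry, and the Earth's rotation breaks that symmetry for the non-zonal terms.

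Here we compute the surviving precession and bound its error for all degrees and orders. Let $\eta$ bound the error of each normalized Stokes coefficient, and let $\mu$ be the Lense-Thirring parameter, equal to 1 in general relativity. Under the hypotheses of Section 2.3, the combination (3) satisfies

$$|\delta\mu|_{\text{static field}}\le 7.3\times10^{6}\,\eta .\tag{1}$$

All numbers follow by substitution in the formulas given. No tracking data or orbit integrations are used.

## 2 Some linear combinations

### 2.1 The combinations without LARES 2

The nodes of LAGEOS and LAGEOS II cancel $J_2$, and adding Ajisai and Jason-1 also cancels $J_4$ and $J_6$ [3]. Tests with LAGEOS, LAGEOS II and LARES later reached about 2% [7, 8]. In these combinations each uncancelled zonal enters without suppression by any symmetry.

### 2.2 The node-node LAGEOS-LARES 2 combination

In a zonal field, reflection in a meridian plane sends $(I,\Omega)$ to $(\pi-I,-\Omega)$. Hence the zonal node rate is odd in $\cos I$ at every order, and it cancels for two supplementary orbits [9, 10]. The real orbits are nearly supplementary. We use the following elements, the first two rows from [11].

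| | $a$ (km) | $e$ | $I$ (deg) |
|---|---|---|---|
| LAGEOS (L) | 12270.0207 | 0.00403 | 109.8469 |
| LARES 2 (LR) | 12266.1359 | 0.00027 | 70.1615 |
| LAGEOS II (II) | 12162 | 0.0138 | 52.66 |

Every zonal term in the sum of the first two nodes is therefore multiplied by an offset $\epsilon\sim10^{-3}$.

### 2.3 The node-only LAGEOS-LARES 2-LAGEOS II combination

A very small admixture of LAGEOS II removes $J_4$ together with $J_2$. This step is a routine use of the method of [2], and three-node combinations with a new satellite were studied before its launch [12].

Write $c=\cos I$, $s=\sin I$, $\rho=R/a$ and $\hat\ell=\ell+\frac12$, with $R$ the Earth's radius, and let $n$ be the mean motion. The rate per unit $J_\ell$ is [13]

$$\dot\Omega_{.\ell}=n\rho^\ell P_\ell(0)P_\ell'(c)\left[1+\tfrac14(\ell^2+\ell+2)e^2\right]\tag{2}$$

to order $e^2$. The ratio $S_\ell=\dot\Omega_{.\ell}/\dot\Omega_{.2}$ is even in $c$. We obtain $\Delta S_\ell=S_\ell^{\rm LR}-S_\ell^{\rm L}$ by differentiating it at the mean orbit of the pair, with

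$$\Delta a/a=-3.167\times10^{-4},\qquad \Delta(c^2)=-9.362\times10^{-5},\qquad \Delta(e^2)=-1.617\times10^{-5}.$$

A $J_2$-free combination with unit weight on LAGEOS has sensitivity $-\dot\Omega^{\rm L}_{.2}R_\ell$ to $J_\ell$, where

$$R_\ell=\Delta S_\ell-y\,(S_\ell^{\rm II}-S_\ell^{\rm LR}).$$

Here $y\dot\Omega_{.2}^{\rm L}$ is the weighted $J_2$ coefficient of LAGEOS II, and $\dot\Omega^{\rm L}_{.2}=4.161\times10^{11}$ mas yr$^{-1}$. The condition $R_4=0$ gives $y=-1.090\times10^{-3}$, that is,

$$\delta\dot\Omega^{\rm L}+0.99824\,\delta\dot\Omega^{\rm LR}+0.000591\,\delta\dot\Omega^{\rm II}=61.33\,\mu\ \ \text{mas yr}^{-1}.\tag{3}$$

The weights are rounded here. In an analysis they are fixed by the two cancellation conditions.

*Table 1. Even zonal sensitivities.*

| $\ell$ | $S^{\rm LR}_\ell$ | $S^{\rm II}_\ell$ | $10^6\Delta S_\ell$ | $10^6R_\ell$ |
|---|---|---|---|---|
| 4 | 0.37072 | 0.07306 | 324.4 | 0 |
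| 6 | 0.07926 | −0.06507 | 172.5 | 15.2 |
| 8 | 0.00577 | −0.01447 | 44.0 | 22.0 |
| 10 | −0.00339 | 0.00289 | 1.7 | 8.5 |
| 12 | −0.00183 | 0.00151 | −3.9 | −0.2 |

**Hypotheses.** Put $z_{\ell m}=\bar C_{\ell m}-i\bar S_{\ell m}$.

- **H1.** The model errors satisfy $|\delta z_{\ell m}|\le\eta$, with arbitrary correlations. The errors of $\bar C_{20}$ and $\bar C_{40}$ drop out and may be larger.
- **H2.** For $m\ge1$, both the true field and the model satisfy $|z_{\ell m}|\le Z_\ell$. Here $10^6Z_\ell=2.82,\ 2.1,\ 1.1,\ 0.8,\ 0.7$ for $\ell=2,\dots,6$, and $10^6Z_\ell=0.4$ for $\ell\ge7$. These values enclose the coefficients of EGM2008 [14].

**Order of approximation.** As in [3], we consider secular rates at given mean elements in a formal perturbation theory. We keep the leading term of each of two classes.

- *Zonal terms.* We keep those of order $\epsilon\,\delta J_\ell$. The nonlinear ones carry a further factor of order $J_2$ or, for odd degrees, of the forced eccentricity (about $6\times10^{-4}$).
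- *Non-zonal terms.* We keep those of order $z\,\delta z$, evaluated for a circular supplementary pair with weights $(1,1,0)$. Corrections carry a further factor of order $10^{-3}$, divided near a commensurability by the distance from it (0.058 for the main one, $m=6$).

**The zonal error.** Since $|\delta J_\ell|\le\sqrt{2\ell+1}\,\eta$, we need $\sum\sqrt{2\ell+1}\,|R_\ell|$. The degrees in Table 1 give $1.86\times10^{-4}$.

For higher degrees we use two standard facts. The first is Wallis' inequality,

$$\gamma_j\equiv4^{-j}\binom{2j}{j}\le[\pi(j+\tfrac14)]^{-1/2},\tag{4}$$

which gives $\sqrt{2\ell+1}\,|P_\ell(0)|\le2/\sqrt\pi$. The second comes from differentiating the addition theorem $\sum_{m\ge0}\bar P_{\ell m}(\cos I)\bar P_{\ell m}(\cos I')=(2\ell+1)P_\ell(\cos(I-I'))$:

$$\frac1{2\ell+1}\sum_{m\ge0}\Big\{\bar P_{\ell m}^2,\ (\partial_I\bar P_{\ell m})^2,\ (\partial_I^2\bar P_{\ell m})^2\Big\}\le\Big\{1,\ \tfrac12\hat\ell^2,\ \tfrac38\hat\ell^4\Big\}.\tag{5}$$

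For the pair these give $\sqrt{2\ell+1}\,|S_\ell|\le b_\ell\equiv1.67\,\hat\ell\rho^{\ell-2}$ and

$$\sqrt{2\ell+1}\,|\Delta S_\ell|\le10^{-4}\,b_\ell\left[3.17(\ell-2)+1.47(0.867\hat\ell+2.41)+0.0405(\ell^2+\ell-6)\right].$$

For LAGEOS II, the factor 1.67 in $b_\ell$ becomes $1.11[1+\frac14(\ell^2+\ell-6)e^2]$. The resulting bound on $\sqrt{2\ell+1}\,|R_\ell|$ is $8.3\times10^{-5}$ at $\ell=14$, and successive terms have ratio below 0.36. The tail is thus below $1.3\times10^{-4}$. Multiplying the total by $4.161\times10^{11}/61.33$ gives

$$|\delta\mu|_{\rm zonal}\le2.2\times10^6\,\eta.\tag{6}$$

## 3 The secular precession due to the non-zonal harmonics

### 3.1 The second-order Hamiltonian

Take units with $GM=a=1$, and let $w=\omega_\oplus/n$, where $\omega_\oplus$ is the Earth's rotation rate. Let $U$ be the non-zonal disturbing function. In the rotating frame the Hamiltonian is autonomous.

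Multiply $U$ by a formal parameter $\sigma$. At fixed actions the averaged Hamiltonian $K$ obeys $\partial K/\partial\sigma=-\langle U\rangle$, the average being taken on the perturbed motion. To first order that motion is the circular orbit displaced by $\sigma\boldsymbol\xi$, where $\boldsymbol\xi$ is the forced response, containing only orders $m\ne0$. Thus $\langle U\rangle=\sigma\langle\nabla U\cdot\boldsymbol\xi\rangle$, and the second-order term is

$$K_2=-\tfrac12\langle\nabla U\cdot\boldsymbol\xi\rangle .$$

Products of a zonal and a non-zonal harmonic average to zero. The action conjugate to $\Omega$ equals $c$, so the node rate is $n\,\partial_cK_2$.

On the circular orbit, $U$ is a sum of terms $U_{km}e^{i[ku+m(\Omega-\theta)]}$, where $u$ is the argument of latitude and $\theta$ the sidereal angle. Such a term has frequency $\nu=k-mw$. Denote its radial, along-track and normal forces by $-A$, $ikU$ and $W$. Hill's equations read

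$$\ddot\xi_r-2\dot\xi_t-3\xi_r=-A,\qquad\ddot\xi_t+2\dot\xi_r=ikU,\qquad\ddot\xi_n+\xi_n=W .$$

Their forced solution is

$$\xi_r=\frac{2kU/\nu-A}{1-\nu^2},\qquad\xi_t=\frac{kU/\nu-2\xi_r}{i\nu},\qquad\xi_n=\frac W{1-\nu^2}.$$

Therefore

$$K_2=-\frac12\sum_{m\ne0}\sum_k\left[\frac{|A-2kU/\nu|^2+|W|^2}{1-\nu^2}-\frac{k^2|U|^2}{\nu^2}\right].\tag{7}$$

As a check, apply the in-plane part of (7) to the $\cos2u$ term of $J_2$ on a polar orbit. It gives $\frac3{16}J_2^2\rho^4$. The constant radial force adds $-\frac9{32}J_2^2\rho^4$, and the total $-\frac3{32}J_2^2\rho^4$ is Brouwer's value [15].

We now rotate the harmonics to the orbital frame with Wigner's functions $d^\ell_{mk}$ [16]. Put

$$B_\ell=\rho^\ell\hat\ell^{1/2},\qquad p_{\ell k}=d^\ell_{k0}(\pi/2),\qquad q_{\ell k}=\partial_\vartheta d^\ell_{k0}(\vartheta)\big|_{\pi/2}.$$

For $m>0$, up to phases independent of $\ell$,

$$\{U,A,W\}_{km}=\sum_\ell B_\ell\,z_{\ell m}\,d^\ell_{mk}(I)\,\{p_{\ell k},\ (\ell+1)p_{\ell k},\ q_{\ell k}\}.$$

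The factor $p$ vanishes unless $\ell-k$ is even, and $q$ vanishes unless it is odd. Their non-zero values satisfy

$$p_{\ell k}^2=\gamma_{(\ell+k)/2}\,\gamma_{(\ell-k)/2},\qquad q_{\ell k}^2=(\ell^2-k^2)\,\gamma_{(\ell+k-1)/2}\,\gamma_{(\ell-k-1)/2}.\tag{8}$$

Let primes on $p$ and $q$ refer to degree $\ell'$, and set $N=\ell+\ell'$ and $D_k=d^\ell_{mk}d^{\ell'}_{mk}$. Only even $N$ contributes, and (7) becomes

$$K_2=-\sum_{m\ge1}\sum_{\ell,\ell'}B_\ell B_{\ell'}\,{\rm Re}(z_{\ell m}z^*_{\ell'm})\sum_k\lambda_k(mw)D_k,\tag{9}$$

$$\lambda_k(x)=pp'\left[\frac{(\ell+1-2k/\nu)(\ell'+1-2k/\nu)}{1-\nu^2}-\frac{k^2}{\nu^2}\right]+\frac{qq'}{1-\nu^2},\qquad\nu=k-x.\tag{10}$$

### 3.2 The part that supplementary orbits do not cancel

The change $c\to-c$ exchanges $D_k$ and $D_{-k}$, while $\lambda_{-k}(x)=\lambda_k(-x)$. The part of the node rate that is even in $c$, and so is common to the two satellites, is therefore

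$$\dot\Omega_+=-n\sum_{m\ge1}\sum_{\ell,\ell'}B_\ell B_{\ell'}\,{\rm Re}(z_{\ell m}z^*_{\ell'm})\sum_{k\ge1}\Delta_k(mw)\,\partial_c(D_k-D_{-k}),\tag{11}$$

where $\Delta_k(x)=\frac12[\lambda_k(x)-\lambda_k(-x)]$. Like the Lense-Thirring rate, $\dot\Omega_+$ is odd in the Earth's rotation rate.

With $f_j=x/(j^2-x^2)$, partial fractions give

$$\begin{aligned}\Delta_k={}&\tfrac12qq'(f_{k+1}-f_{k-1})+pp'\Big[\frac{6k^3x}{(k^2-x^2)^2}-2k(N+2)f_k\\&+\tfrac12(\ell+1+2k)(\ell'+1+2k)f_{k+1}-\tfrac12(\ell+1-2k)(\ell'+1-2k)f_{k-1}\Big].\end{aligned}\tag{12}$$

Write $\dot\Omega_+=\dot\Omega_A+\dot\Omega_B$, where $\dot\Omega_A$ collects the terms in $f_0=-1/x$. These occur only for $k=1$. The ladder relation $\sqrt{\ell(\ell+1)}\,d^\ell_{m,\pm1}=(\mp\partial_I-m/s)\,d^\ell_{m0}$ implies

$$D_1-D_{-1}=-\frac{2m\,\partial_cD_0}{\sqrt{\ell(\ell+1)\ell'(\ell'+1)}}.$$

It also gives $q_{\ell1}=-\sqrt{\ell(\ell+1)}\,P_\ell(0)$ and $p_{\ell1}=-P'_\ell(0)/\sqrt{\ell(\ell+1)}$. Hence

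$$\dot\Omega_A=\frac n{4w}\sum_{m\ge1}\ \sum_{N\ \rm even}\phi_\ell\phi_{\ell'}\,{\rm Re}(z_{\ell m}z^*_{\ell'm})\,\partial_c^2(\bar P_{\ell m}\bar P_{\ell'm}).\tag{13}$$

Here $\phi_\ell=\rho^\ell P_\ell(0)$ for even $\ell$, and $\phi_\ell=\rho^\ell(\ell-1)P_\ell'(0)/[\ell(\ell+1)]$ for odd $\ell$.

### 3.3 The equatorial ellipticity

For $\ell=\ell'=m=2$, eq. (11) reads

$$\dot\Omega_+=-\frac{15}{16}n\rho^4|z_{22}|^2\left[\frac{1-3c^2}{w(1-w^2)}+\frac{1+3c^2}4\big(g(w)-g(-w)\big)\right],\tag{14}$$

$$g(w)=-\frac1{(1-w)^2}\left[1+\frac{(1-3w)^2}{(1-2w)(3-2w)}\right].$$

For the pair, $w=0.157$, $c^2=0.11522$ and $|z_{22}|=2.813\times10^{-6}$. The bracket equals 4.10 and the prefactor $-1.64$ mas yr$^{-1}$. Each satellite thus precesses by $-6.7$ mas yr$^{-1}$, which is $-22\%$ of its Lense-Thirring rate.

A numerical orbit integration contains this drift automatically. Only its mismodelling biases a test, and we bound that next.

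## 4 The error due to the non-zonal harmonics

We use $w=0.157$, $c=0.3394$, $s=0.9406$, and the upper values $\rho=0.52$ and $n=3.025\times10^{12}$ mas yr$^{-1}$.

For a real symmetric matrix $M$, the error of $\sum M_{\ell\ell'}{\rm Re}(z_\ell z^*_{\ell'})$ is $\sum M_{\ell\ell'}{\rm Re}[(2z_\ell+\delta z_\ell)\delta z^*_{\ell'}]$. By H1 and H2 it is at most $2\eta\sum|M_{\ell\ell'}|Z_\ell$. Sections 4.1 and 4.2 treat all degrees with $m\le40$.

### 4.1 The term $\dot\Omega_A$

By (13), $|\delta\dot\Omega_A|\le n\eta\,\Sigma_A/(2w)$, where

$$\Sigma_A=\sum_{\ell,\ell'}Z_\ell|\phi_\ell\phi_{\ell'}|\sum_m|\partial_c^2(\bar P_{\ell m}\bar P_{\ell'm})|.$$

For $N\le6$ we evaluate the derivatives directly. In order of increasing $m$ they are:

- $9.26$ and $-9.82$ for $(\ell,\ell')=(2,2)$;
- $46.3$ and $0.2$ for $(2,4)$;
- $43.1$, $-9.6$ and $-9.8$ for $(3,3)$.

The contributions of $N=4$ and $N=6$ to $10^6\Sigma_A$ are at most 0.99 and 0.84.

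For $N\ge8$, use $\partial_c^2=s^{-2}[\partial_I^2-(c/s)\partial_I]$, the Cauchy-Schwarz inequality and (5):

$$\sum_m|\partial_c^2(\bar P_{\ell m}\bar P_{\ell'm})|\le\frac{\sqrt{(2\ell+1)(2\ell'+1)}}{s^2}\left[\sqrt{\tfrac38}\,(N+1)^2+\frac{c\,(N+1)}{\sqrt2\,s}\right].$$

By (4), $\sqrt{2\ell+1}\,|\phi_\ell|\le2\rho^\ell/\sqrt\pi$ for both parities. The remaining contribution is therefore at most

$$0.93\sum_{N\ge8,\ \rm even}\rho^N(N+1)^2\sum_{\ell=2}^{N-2}Z_\ell=0.93\times5.69\times10^{-6}.$$

Thus $\Sigma_A<7.2\times10^{-6}$, and

$$|\delta\dot\Omega_A|\le6.94\times10^7\,\eta\ \ \text{mas yr}^{-1}.\tag{15}$$

### 4.2 The term $\dot\Omega_B$

Let $\tilde\Delta_k$ be (12) without its $f_0$ terms. Put $x=mw$ and $F=\max_{j\ge1}j^2|f_j|$. We show that, for all $\ell,\ell'\ge\max(m,2)$ and $k\ge1$,

$$|\tilde\Delta_k|\le(N+1)\chi_m,\qquad\chi_m=\begin{cases}f_1/6,&m\le5,\\0.62F+0.04F^2/x,&m\ge6.\end{cases}\tag{16}$$

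**Three preliminary estimates.** From (4) and (8),

$$p_{\ell k}^2\le\frac2\pi(\hat\ell^2-k^2)^{-1/2},\qquad q_{\ell k}^2\le\frac23\hat\ell,\qquad\Big(\frac{\ell-1}{k-1}\Big)^2p_{\ell k}^2\le\frac2\pi(\ell-1)\quad(k\ge2).\tag{17}$$

The first is immediate. For the second, write $q^2=(2i+2)\gamma_{i+1}\,(2j+2)\gamma_{j+1}$ with $i+j=\ell-1$. Since $(2j+2)\gamma_{j+1}\le2\sqrt{(j+0.8)/\pi}$, we get $q^2\le\frac2\pi(\ell+0.6)\le\frac23\hat\ell$. The third follows from the first and $(\ell-1)/(k-1)\le\ell-k+1\le(\hat\ell^2-k^2)^{1/2}$. We also use $(\hat\ell\hat\ell')^{1/2}\le(N+1)/2$.

**Orders $m\le5$.** Here $x\le0.785$ and $0<f_j\le f_1/j^2$ for $j\ge1$. The $qq'$ term is at most $\frac12|qq'|f_1\le(N+1)f_1/6$.

For the $pp'$ term with $k\ge2$, put $\alpha_\pm=\ell+1-2k/(k\mp x)$, and define $\beta_\pm$ likewise with $\ell'$. Since $x\le0.157\min(\ell,\ell',5)$, we have $0\le\alpha_+\le\ell-1$ and $0\le\beta_+\le\ell'-1$. From (10),

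$$-\frac{\Delta_k}{pp'}=\frac{\alpha_+\beta_+}2(f_{k-1}-f_{k+1})+\frac{2k^3x}{(k^2-x^2)^2}-\frac{\alpha_-\beta_--\alpha_+\beta_+}{2[(k+x)^2-1]}.$$

Each of the three expressions is non-negative, and $|pp'|\le3/8$. After multiplication by $|pp'|$:

- the first is at most $0.16(N-2)f_1$, by (17);
- the second is at most $0.45f_1$;
- the third is at most $Nf_1/8$, because $\alpha_--\alpha_+=\beta_--\beta_+=4kf_k\le2f_1$ and $\alpha_-+\beta_-\le N$.

Both the sum of the first two and the third are below $(N+1)f_1/6$.

For the $pp'$ term with $k=1$, the degrees are odd and at least 3, and $p^2\le2/(3\hat\ell)$. We have

$$\frac{\tilde\Delta_1}{pp'}=\Big[\frac6{1-x^2}-2(N+2)\Big]f_1+\frac{(\ell+3)(\ell'+3)}2f_2 .$$

The bracket is negative. The last term, times $|pp'|$, is below $0.13(N+1)f_1$, which bounds the positive side.

On the negative side, $f_2\ge(1-x^2)f_1/4$ and $6/(1-x^2)+4.5(1-x^2)\ge10.5$. The right-hand side is therefore at least $-(2N-6.5)f_1$. Since $\hat\ell\hat\ell'\ge3.5(N-2.5)$, it remains to check

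$$4(2N-6.5)\le(N+1)\sqrt{3.5(N-2.5)}.$$

This holds by substitution for $N=6,8,\dots,20$. For larger $N$ the square root exceeds 8.

**Orders $m\ge6$.** Now $\ell,\ell'\ge6$. The $qq'$ term is at most $\frac59|qq'|F\le0.19(N+1)F$.

For the $pp'$ term, (17) gives $|pp'|/k\le0.0857$; the extreme case is $k=1$, $\ell=\ell'=7$. Since $k^2(\hat\ell^2-k^2)\ge\hat\ell^2-1$, it also gives $p^2\le0.645k/\hat\ell$. Moreover,

$$(\ell+1+2k)\frac{\sqrt k}{k+1}\le\frac{\ell+1}2+2\sqrt\ell\le1.3\hat\ell .$$

Divided by $N+1\ge13$, the four $pp'$ terms of (12) are then at most

$$0.04F^2/x,\qquad0.185F,\qquad0.273F,\qquad0.16F .$$

The last uses $|\ell+1-2k|\le\ell-1$ and (17). This proves (16).

**Summation.** The Wigner functions satisfy $\sum_k(d^\ell_{mk})^2=1$ and $\sum_k(\partial_Id^\ell_{mk})^2=\frac12[\ell(\ell+1)-m^2]$. Hence $\sum_k|\partial_cD_k|\le(N+1)/(\sqrt2\,s)$. Also $B_\ell B_{\ell'}\le\rho^N(N+1)/2$. Inserting these bounds and (16) in (11) gives

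$$|\delta\dot\Omega_B|\le\frac{n\eta}{\sqrt2\,s}\sum_m\chi_mV_m,\qquad V_m=\sum_{N\ \rm even}\rho^N(N+1)^3\sum_{\ell=m_*}^{N-m_*}Z_\ell,$$

where $m_*=\max(m,2)$.

*Table 2. Upper values of $\chi_m$ and $V_m$.*

| $m$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $\chi_m$ | 0.0269 | 0.0581 | 0.101 | 0.173 | 0.341 | 8.2 | 4.3 |
| $10^6V_m$ | 126 | 126 | 49 | 15 | 5.1 | 1.76 | 0.52 |

These orders contribute at most $36.7\times10^{-6}$ to the sum.

For $m\ge7$, shifting both degrees by one shows that $V_{m+1}\le\rho^2(17/15)^3V_m<0.4V_m$. The values of $\chi_8,\dots,\chi_{12}$ are at most 1.5, 2.0, 3.0, 5.3 and 17. Further, $\chi_m<80$ for $13\le m\le18$, and $\chi_m<2500$ for $19\le m\le40$. These orders add less than $1.1\times10^{-6}$. Therefore

$$|\delta\dot\Omega_B|\le8.65\times10^7\,\eta\ \ \text{mas yr}^{-1}.\tag{18}$$

### 4.3 The orders above 40

Close commensurabilities, such as $m=51$, may invalidate averaging, so we bound the direct effect of these orders instantaneously. Gauss' equation gives $|\delta\dot\Omega|\le n|\delta W|/s$. By the addition theorem, degree $\ell$ contributes at most $\sqrt2(\ell+1)^2\rho^\ell\eta$ to $|\delta W|$. The sum over $\ell\ge41$ gives less than $5\times10^4\eta$ mas yr$^{-1}$.

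Add this to (15) and (18), double it for the two satellites, and divide by 61.33 mas yr$^{-1}$. The result is

$$|\delta\mu|_{\text{non-zonal}}\le5.1\times10^6\,\eta.\tag{19}$$

Together, (6) and (19) give (1).

## 5 The results

Table 3 compares the combinations under the same hypothesis H1. Absolute values are added linearly, as in [3]. The first three rows follow from Table 1.

*Table 3. Percent secular error in $\mu$ for $\eta=10^{-11}$. All entries scale linearly with $\eta$.*

| Combination | Harmonics included | Error (%) |
|---|---|---|
| L-II, $J_2$-free | even zonals, $\ell\le12$ | 13.4 |
| L + LR, plain sum | even zonals, $\ell\le12$ | 0.029 |
| L-LR, $J_2$-free | even zonals, $\ell\le12$ | 0.012 |
| L-LR-II, eq. (3) | all zonals | ≤ 0.0022 |
| L-LR-II, eq. (3) | all non-zonals | ≤ 0.0051 |
| **L-LR-II, eq. (3)** | **whole static field** | **≤ 0.0073** |

The plain sum rises to 0.12% if $\bar C_{20}$ is uncertain by $10^{-10}$, while (3) is unaffected. Our bound for the whole field is about 14 times smaller than the even zonal allowance of [5]. It is also smaller than the error that the low even zonals alone leave in the $J_2$-free pair.

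The first row reproduces the 3.9% of [3] for $\eta\simeq3\times10^{-12}$. At that error level (1) gives 0.0022%, against 1.0% for the four-node combination of [3].

The constant in (1) is within a factor of about five of the best possible for (3) under H1 and H2. Indeed, errors of suitable signs in the zonals of Table 1 give $1.26\times10^6\eta$. In a field whose only non-zonal coefficient is $z_{22}$, eq. (14) adds $1.56\times10^5\eta$.

That last contribution would remain even for perfectly supplementary orbits at the LAGEOS inclination, where first-order theory predicts no secular error at all. At the same altitude, (14) vanishes for $I\simeq55.5^\circ$, which may be useful in designing a future pair.

The bound concerns the secular effect of the static field, at the order stated in Section 2.3 and for the elements of Section 2.2. Periodic terms must still be fitted or averaged out, including the odd zonal ones with the 4.6 yr period of the perigee. Tides, non-gravitational forces and errors in the measured orbital elements are separate parts of the budget, and the last are disputed [17]. Thus (1) does not by itself lower the total uncertainty of [4]. It shows that, with (3), the secular effect of the static geopotential can be held below one part in $10^4$, non-zonal harmonics included.
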